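\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\bA}{\bar A}
\newcommand{\bL}{\bar L}
\newcommand{\C}{\mathbb C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\sub}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\noindent}

\begin{document}

\begin{center}
{\Large\bf Covariant jets and isomonodromic flows\\[2pt]
of the higher Hitchin Hamiltonians}\\[4mm]
Claude. Autonomous unpublished manuscript
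\end{center}

\begin{abstract}
Levin and Olshanetsky obtained monodromy preserving flows with higher Hitchin
Hamiltonians from a gauge theory coupled to $\cW_k$-gravity. Their calculation
is carried out for $k=2,3$ and announced for general $k$. We give a short proof
for all $k$ at once. In the frame of covariant jets the $(1,0)$-part of the
connection is linear in the fields, and the Ward identities and the symplectic
form can be read off without computing the $(0,1)$-part. We also construct the
finite-dimensional reduced system for small times, including the critical level.
\end{abstract}

\section{Introduction}

A Hitchin system on a curve $\Si$ with marked points has a Lax matrix $L$, an
$\mathrm{sl}_N$-valued one-form with simple poles, and commuting integrals
\begin{equation}\label{H}
H_r=\frac1j\int_\Si\tr{L^j}\rho^0_r,\qquad r=(j,s),
\end{equation}
where $\tr{\cdot}$ is the trace and $\rho_r^0$ is a $(1-j,1)$-differential
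\cite{H,N}. When $L$ is replaced by a connection $\ka\p+L$, the quadratic
integrals become the Hamiltonians of isomonodromic deformations, with the moduli
of the curve as times \cite{LO1,K,Hu}. The Lax equation acquires an extra term:
\begin{equation}\label{Lax}
\p_rL-\ka\p M_r+[M_r,L]=0,\qquad \p_r=\p/\p t_r .
\end{equation}

Levin and Olshanetsky \cite{LO} extended this picture to $j>2$, taking the
parameters of a $\cW_k$-structure as times. Their main theorem is spread over
Propositions 3.1--3.3, 4.2, 4.3 and Sections 4.3 and 5 of \cite{LO}. For any
genus, any number of marked points and any $k,N\ge2$, it says the following.

\begin{itemize}
\item[(i)] The Ward identities of $\cW_k$-gravity coupled to an $\mathrm{SL}_N$
gauge field express both the compatibility of a linear system of order $k$ and
the flatness of a connection of rank $kN$. At the marked points, flatness fixes
the leading poles of the $\cW$-fields in terms of Casimirs.
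\item[(ii)] The Atiyah--Bott form of this connection is the sum (\ref{om}) of a
gauge part and a gravitational part.
\item[(iii)] Reduction by Sugawara constraints gives a non-autonomous system
with the Hamiltonians (\ref{H}), $2\le j\le k$.
\item[(iv)] Modulo gauge transformations, its equations of motion have the Lax
form (\ref{Lax}), and they hold if and only if the monodromy is preserved.
At $\ka=0$ they become the Hitchin flows.
\end{itemize}

In \cite{LO} the connection is written in the frame of ordinary jets
$(\Psi,\ka\p\Psi,\dots)$. There its entries are nonlinear differential
polynomials in the gauge field $A$. Seven of them are computed for $k=3$, the
symplectic form is extracted from the result, and the calculation for $k>3$ is
omitted. The closest later work is \cite{O}. It bypasses $\cW$-gravity and
introduces the times by a different shift of the gauge field. That approach gives
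no Ward identities and, as noted there, loses the Hamiltonian form for the higher
times when $\ka\ne0$.

Our aim is to prove (i)--(iv) without these calculations. We stay in the frame
$(\Psi,D\Psi,\dots,D^{k-1}\Psi)$, $D=\ka\p+A$. The theorem then comes from three
identities, (\ref{curv}), (\ref{pair}) and (\ref{shear}), each verified in a line
or two, and from the classical argument on monodromy.

Most ingredients are known. The linear form of the connection is used in
\cite{LO} to define the space of fields, and is then gauged away. The shift in
(\ref{B}) is also from \cite{LO}. Recursive solution of the flatness equations
goes back to \cite{DS,BFK,dBG}; see \cite{Bi} for operators with matrix
coefficients and \cite{T} for a global treatment. Besides the shorter route, we
add two things:\\
$\bullet$ one formula, valid for all $k$, for the poles at the marked points;\\
$\bullet$ a proof that the finite-dimensional reduced system exists for small
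times, which is assumed in \cite{LO}.\\
A few statements of \cite{LO} need correction or a precise reading. We say so
where they occur.

The paper is arranged as follows. Section 2 treats $\cW_k^N$-structures and
proves (i) and (ii). Section 3 treats the flows and proves (iii) and (iv).
The last section states the limits of the result.

\section{$\cW_k^N$-structures and symplectic geometry}

\sub{1. Definition.}
Let $\Si$ be a compact connected curve with marked points $x_1,\dots,x_n$, and
let $\Si^\circ$ be their complement. Near $x_a$ we use a coordinate $z$ centred
at $x_a$. The integral is normalized so that $\bp z^{-1}=\de(x_a)$. We write
$\tr{X,Y}=\tr{XY}$, and $X_0$ for the traceless part of $X$. Scalars are
identified with scalar matrices. All fields are smooth on $\Si^\circ$. A field has
a \emph{pole of order $\le j$} if its product with $z^j$ is smooth at $x_a$, and
the value of this product at $x_a$ is the \emph{leading coefficient}. We fix a
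smooth trivialization of the $\mathrm{SL}_N$-bundle. In this section $\ka\neq0$.

Choose a square root of the canonical bundle $K$ and a metric equal to $|dz|^2$
near the marked points. Let $\p$ act on powers of $K$ by the Chern connection. On
$J=\bigoplus_{i=1}^kK^{i-(k+1)/2}$ the curvature
$R=[\bp,\p]=\mathrm{diag}(R_1,\dots,R_k)$ is traceless. The metric serves only to
make the fields below true differentials. The local algebra holds equally for the
coordinate derivative used in \cite{LO}, where $R=0$.

The fields are:\\
$\bullet$ an $\mathrm{sl}_N$-valued $(1,0)$-form $A$ with poles of order $\le1$,
and a smooth $\mathrm{sl}_N$-valued $(0,1)$-form $\bA$;\\
$\bullet$ points $p_a$ of fixed adjoint orbits $\mathcal O_a\subset\mathrm{sl}_N$;\\
$\bullet$ scalar $j$-differentials $W_j$, $2\le j\le k$, with poles of order
$\le j$ and leading coefficients $w_{j,a}$;\\
$\bullet$ $\mathrm{gl}_N$-valued $(1-j,1)$-differentials $m_j$, $2\le j\le k$,
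vanishing near the marked points.\\
The generalized Beltrami differentials are $\rho_j=\tr{m_j}/N$; those of
\cite{LO} are $\ka^{j-1}\rho_j$. The traceless parts of the $m_j$ may be
prescribed at will. We allow them in order to include the choice made in
\cite{LO} for $k=3$. Put $W_1=0$ and
\[
D=\ka\p+A,\qquad\nabla=\ka\p+[A,\cdot\,],\qquad
F(A,\bA)=\bp A-\ka\p\bA+[\bA,A].
\]

\begin{lem}\label{rec}
There is a unique $k\times k$ array $b$ of $N\times N$ blocks such that
$b_{k+1-j,k}=m_j$, $\sum_ib_{ii}=0$, and, with $b_{i0}=0$,
\begin{equation}\label{b}
b_{i+1,l}=b_{i,l-1}+\nabla b_{il}+W_{k+1-l}\,b_{ik}
-\de_{il}\big(F(A,\bA)+\ka R_i\big)\qquad(1\le i<k,\ 1\le l\le k).
\end{equation}
\end{lem}

\pf Equation (\ref{b}) prescribes the difference of two neighbouring entries of a
diagonal in terms of the $m_j$ and the diagonal above it. Start from the upper
right corner. Each diagonal is then fixed by exactly one further datum: its last
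entry $m_j$ above the main diagonal, the sum of its entries on the main diagonal,
and $b_{i0}=0$ below it. $\Box$

\medskip
Write $(\la)_i=\la(\la-\ka)\cdots(\la-(i-1)\ka)$, and likewise for a matrix argument.

\begin{defi}\label{def}
The fields form a $\cW_k^N$-structure if the Ward identities
\begin{gather}
\bp W_{k+1-l}=\sum_{i<k}W_{k+1-i}\,b_{il}-\nabla b_{kl}-b_{k,l-1}
-W_{k+1-l}\,b_{kk}\qquad(1\le l<k),\label{Ward}\\
F(A,\bA)=0\label{flat}
\end{gather}
hold on $\Si^\circ$, the leading coefficient of $A$ at $x_a$ is $p_a$, and,
identically in $\la$,
\begin{equation}\label{Cas}
\tr{(\la+p_a)_k}-\sum_{j=2}^kw_{j,a}\tr{(\la+p_a)_{k-j}}=N(\la)_k .
\end{equation}
\end{defi}

The polynomial $\tr{(\la+p_a)_i}$ begins with $N\la^i$, and
$\tr{(\la+p_a)_k}-N(\la)_k$ has degree at most $k-2$. So (\ref{Cas}) determines
the $w_{j,a}$ successively as polynomials in the Casimirs $\tr{p_a^i}$. For
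$k\ge4$ products of Casimirs occur, and not only the linear combinations
mentioned in \cite{LO}.

\begin{prop}\label{comp}
Equations (\ref{Ward}), (\ref{flat}) hold if and only if the system
\begin{equation}\label{lin}
\mathcal L\Psi:=\Big(D^k-\sum_{j=2}^kW_jD^{k-j}\Big)\Psi=0,\qquad
\Big(\bp+\bA+\sum_{l=1}^kb_{1l}D^{l-1}\Big)\Psi=0
\end{equation}
for sections of $K^{(1-k)/2}\otimes\C^N$ is compatible, that is, has $kN$
independent solutions near each point of $\Si^\circ$.
\end{prop}

We shall deduce this from the description by flat connections.

\sub{2. Symplectic construction.}
Let $C$ be the companion matrix, with $C_{i,i+1}=1$, $C_{kl}=W_{k+1-l}$ and all
other entries zero. Let $\mathcal K_k$ be the space of connections on
$J\otimes\C^N$ of the form
\[
\cD=\ka\p+A-C,\qquad\bar\cD=\bp+\bA+b,
\]
together with the points $p_a$. Here $A,\bA$ act on $\C^N$ and $C$ acts on $J$.
For the moment $b$ is any array with $\sum b_{ii}=0$ whose entries
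$m_j:=b_{k+1-j,k}$ vanish near the marked points. The Atiyah--Bott form \cite{AB}
on $\mathcal K_k$, with the orbits included, is
\[
\om=\int_\Si\mathrm{tr}_{kN}\big(\de(A-C)\wedge\de(\bA+b)\big)+k\sum_a\om_a,
\qquad\om_a([p_a,X],[p_a,Y])=\tr{p_a,[X,Y]}.
\]

Flatness at $x_a$ is understood as in \cite{LO}. Expand
$\mathcal L=(\ka\p)^k+kA(\ka\p)^{k-1}-\sum_j\tilde W_j(\ka\p)^{k-j}$, so that
$\tilde W_j$ has a pole of order $\le j$. The $\de$-term of $\bp A$ must be
$p_a\de(x_a)$. The $\de$-terms of $\bp\tilde W_j$ must vanish on test matrices
$y=z^{j-1}(\mathrm{scalar}+O(|z|))$, which means that
$\oint_{|z|=\epsilon}\tr{y,\tilde W_j}dz\to0$ as $\epsilon\to0$.

\begin{prop}\label{main}
A point of $\mathcal K_k$ is flat if and only if $b$ is given by
Lemma~\ref{rec} and the fields form a $\cW_k^N$-structure. On all of $\mathcal K_k$,
\begin{equation}\label{om}
\om=k\int_\Si\tr{\de A\wedge\de\bA}+k\sum_a\om_a
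-N\sum_{j=2}^k\int_\Si\de W_j\wedge\de\rho_j .
\end{equation}
\end{prop}

\pf The entries of $C$ are scalars, so $C$ commutes with $A$ and $\bA$, and
\begin{equation}\label{curv}
\cF:=[\bar\cD,\cD]=F(A,\bA)+\ka R-\bp C-\nabla b+[C,b].
\end{equation}
The vanishing of the first $k-1$ block rows of $\cF$ is (\ref{b}). The vanishing
of $\cF_{kl}$ for $l<k$ is (\ref{Ward}). In the sum of the diagonal blocks only
the first term of (\ref{curv}) survives, so $\sum_i\cF_{ii}=kF(A,\bA)$. Hence the
one remaining equation $\cF_{kk}=0$ is (\ref{flat}).

At $x_a$ the conditions say that $A$ has leading coefficient $p_a$ and that the
leading coefficients $\tilde w_j$ of the $\tilde W_j$ are traceless. For smooth $s$
we have $D(z^{\la/\ka}s)=z^{\la/\ka-1}s_1$, with $s_1$ smooth and
$s_1(x_a)=(\la+p_a)s(x_a)$. Applying the two expressions for $\mathcal L$ to
$z^{\la/\ka}$ therefore gives
\[
(\la+p_a)_k-\sum_jw_{j,a}(\la+p_a)_{k-j}
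=(\la)_k+kp_a(\la)_{k-1}-\sum_j\tilde w_j(\la)_{k-j}.
\]
Taking traces shows that all $\tr{\tilde w_j}$ vanish exactly when (\ref{Cas}) holds.

Finally, $\de A$ pairs to zero with $\de b$ because $\sum b_{ii}=0$, and $\de C$
pairs to zero with $\de\bA$ because $\bA$ is traceless. Since $\de C$ lies in the
last row,
\begin{equation}\label{pair}
\mathrm{tr}_{kN}\big(\de(A-C)\wedge\de(\bA+b)\big)
=k\tr{\de A\wedge\de\bA}-\sum_j\de W_j\wedge\de\tr{m_j}.
\end{equation}
This is (\ref{om}). $\Box$

\medskip\noindent{\sl Proof of Proposition \ref{comp}.}
Take $b$ from Lemma~\ref{rec}. The solutions of $\cD\Phi=0$ are the jets
$\Phi=(\Psi,D\Psi,\dots,D^{k-1}\Psi)$ with $\mathcal L\Psi=0$. For such $\Phi$ put
$\chi=\bar\cD\Phi$. Then $\cD\chi=-\cF\Phi$, and the first $k-1$ components of
this equation read $\chi_{i+1}=D\chi_i$. Thus $\chi=0$ if and only if $\chi_1=0$,
which is the second equation in (\ref{lin}). So the solutions of (\ref{lin}) are
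the horizontal sections of $(\cD,\bar\cD)$. By the Frobenius theorem there are
locally $kN$ independent ones exactly when $\cF=0$. $\Box$

\sub{3. The cases $k=2,3$.}
This subsection compares our formulas with those of \cite{LO} and is not used
later. Put $R=0$, $T=W_2$, $W=W_3$, and assume (\ref{flat}).

For $k=2$ and $m_2=\mu/\ka$ we get $b_{11}=-\frac12\p\mu$. Then (\ref{lin}) is the
system of \cite[Proposition 3.1]{LO}, and (\ref{Ward}), (\ref{Cas}) become
\[
\bp T+\mu\p T+2T\p\mu=\tfrac12\ka^2\p^3\mu,\qquad w_{2,a}=\tr{p_a^2}/N .
\]

For $k=3$ put $q=\frac13(T-\nabla^2)m_3$. Then $b_{11}=-2q-\nabla m_2$,
$b_{12}=m_2-\nabla m_3$, and
\begin{align*}
\bp T&=3\nabla^2q+2\nabla^3m_2-2\nabla(Wm_3)-W\nabla m_3-\nabla(Tm_2)-T\nabla m_2,\\
\bp W&=(T-\nabla^2)(Wm_3-2\nabla q-\nabla^2m_2)-\nabla(Wm_2)-2W\nabla m_2-3Wq,\\
w_{2,a}&=3\tr{p_a^2}/N,\qquad w_{3,a}=\big(\tr{p_a^3}-3\ka\tr{p_a^2}\big)/N .
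\end{align*}
The structure of \cite[Definition 4.2]{LO} is the case $m_3=\rho/\ka^2$,
$m_2=\mu/\ka+m_3A$. Indeed, substituting $D^2=\ka^2\p^2+2\ka A\p+A^2+\ka(\p A)$ gives
\[
\bA+b_{11}+b_{12}D+b_{13}D^2=-f_1-f_2\ka\p+\rho\p^2,
\]
where $f_1,f_2$ are the coefficients listed there. The first row determines the
others through the flatness equations. So the two connections differ only by the
triangular change of frame between ordinary and covariant jets. (Some signs in
the printed linear system of \cite{LO}, and a term $-f_5$ in its second Ward
identity, must be restored from the matrices of that paper.)

\section{$\cW_k^N$-structures and isomonodromic deformations}

\sub{1. Sugawara reduction.}
Following \cite{LO}, we now drop the conditions of Definition~\ref{def} and keep
only (\ref{b}), which merely determines $b$. The traceless parts of the $m_j$ do
not enter $\om$. We are left with the fields $(A,\bA,p,W_j,\rho_j)$ and the
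form (\ref{om}). Put
\begin{equation}\label{B}
U=\sum_{j=2}^k\rho_j(A^{j-1})_0,\qquad B=\bA-U,\qquad
S_j=W_j-\frac{k}{jN}\tr{A^j},
\end{equation}
and
\[
\Omega(A,B,p)=\int_\Si\tr{\de A\wedge\de B}+\sum_a\om_a .
\]
The traceless projection, omitted in \cite{LO}, keeps $B$ in $\mathrm{sl}_N$.

Fix finitely many $(1-j,1)$-differentials $\rho^0_r$, $r=(j,s)$, vanishing near
the marked points. For example, they may represent bases of the spaces
$H^1(\Si,\Gamma^{j-1})$, $\Gamma=K^{-1}(-\sum x_a)$. The times are the complex
coefficients in $\rho_j=\sum_st_{j,s}\rho^0_{j,s}$. Thus $U=\sum t_rU_r$, where
$U_r=\rho_r^0(A^{j-1})_0$.

\begin{prop}\label{Sug}
The shifts $\rho_j\to\rho_j+\xi_j$, $\bA\to\bA+\sum\xi_j(A^{j-1})_0$ preserve
$\om$, and their moment constraints are the Sugawara relations $S_j=0$. On this
locus, with $H_r=H_r(A)$ given by (\ref{H}),
\begin{equation}\label{PC}
\om/k=\Omega(A,\bA,p)-\sum_r\de H_r\wedge\de t_r=\Omega(A,B,p).
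\end{equation}
The equations of motion are $\p_rA=0$, $\p_rp_a=0$, $\p_r\bA=U_r$. Equivalently,
$(A,B,p)$ is constant.
\end{prop}

\pf Apply $\de$ to $\tr{U,\de A}=\sum_j\rho_j\,\de\tr{A^j}/j$. This gives
$\tr{\de A\wedge\de U}=\sum_j\frac1j\de\tr{A^j}\wedge\de\rho_j$, and so
\begin{equation}\label{shear}
\om=k\,\Omega(A,B,p)-N\sum_j\int_\Si\de S_j\wedge\de\rho_j .
\end{equation}
In the coordinates $(A,B,p,S,\rho)$ the shifts are translations of $\rho$, with
conjugate variables $S_j$. Setting $S_j=0$ in (\ref{om}) and in (\ref{shear})
gives (\ref{PC}). The motion is along the kernel of (\ref{PC}), and $\Omega$ is
nondegenerate. Hence $(A,B,p)$ is constant. $\Box$

\sub{2. Isomonodromic deformations.}
By (\ref{PC}), the form is invariant under the usual gauge action on $(A,B,p)$
at fixed times:
\[
\de_MA=\ka\p M+[A,M],\qquad\de_MB=\bp M+[B,M],\qquad\de_Mp_a=[p_a,M(x_a)].
\]
For smooth $M$, integration by parts gives
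\begin{equation}\label{mom}
\iota_{\de_M}\Omega=\de\int_\Si\Big\langle M,\,F(A,B)-\sum_ap_a\de(x_a)\Big\rangle ,
\end{equation}
where $F$ is taken in the sense of distributions. The gauge constraint thus
concerns $(A,B)$. It replaces (\ref{flat}), which the shifts do not preserve.
On the constraint surface we write $(L,\bL)$ for $(A,\bA)$. Since $[U,L]=0$,
the constraint reads
\begin{equation}\label{con}
F(L,B)=\bp L+[\bL,L]-\ka\p\bL+\ka\p U=\sum_ap_a\de(x_a).
\end{equation}
For $\ka\ne0$ it makes the system
\begin{equation}\label{sys}
(\ka\p+L)\Psi=0,\qquad(\bp+\bL-U)\Psi=0
\end{equation}
compatible on $\Si^\circ$. For $k=2$ its second equation amounts to
$(\bp+\mu\p+\bL)\Psi=0$, with $\mu=\ka\rho_2$.

All families below are holomorphic in $t$, with values in the spaces of fields
described above. Some of the times may be frozen. Call the orbits
\emph{non-resonant} if no two eigenvalues of any $p_a/\ka$ differ by a nonzero
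integer.

\begin{prop}\label{iso}
Let $\ka\ne0$. For a family of solutions of (\ref{con}), the following are
equivalent locally in $t$.
\begin{itemize}
\item[(a)] The monodromy of (\ref{sys}) is constant up to conjugation.
\item[(b)] The family is obtained from a solution of the equations of motion by
gauge transformations $f(t):\Si^\circ\to\mathrm{SL}_N$.
\item[(c)] There are $M_r(t):\Si^\circ\to\mathrm{sl}_N$ such that
\begin{equation}\label{Lax2}
\p_rL-\ka\p M_r+[M_r,L]=0,\qquad\p_rB-\bp M_r+[M_r,B]=0 .
\end{equation}
\end{itemize}
If the orbits are non-resonant, each $M_r(t)$ in (c) is smooth on all of $\Si$,
and $\p_rp_a=[p_a,M_r(x_a)]$.
\end{prop}

\pf Let $\Psi(t)$ be the fundamental solution equal to $1$ at a base point. Let
$Y(t)$ be the tuple of its monodromy matrices, which act by $\Psi\to\Psi Y$.

(a)$\Rightarrow$(b). The map from $\mathrm{SL}_N$ onto a conjugation orbit has
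local holomorphic sections. So, near $t^0$, there is a holomorphic $g(t)$ such
that $\Psi(t)g(t)$ has monodromy $Y(t^0)$. Then
$f=\Psi(t^0)\big(\Psi(t)g(t)\big)^{-1}$ is single-valued, and it transforms the
constant family $(L,B)(t^0)$ into $(L,B)(t)$.

(b)$\Rightarrow$(c). Take $M_r=f^{-1}\p_rf$.

(c)$\Rightarrow$(a). By (\ref{Lax2}), $\p_r+M_r$ commutes with both operators in
(\ref{sys}). Hence $(\p_r+M_r)\Psi=\Psi G_r(t)$, with $G_r$ independent of the
point of the curve. Continuation along loops gives $\p_rY=[Y,G_r]$. Along any
path in $t$ this equation is solved by conjugation.

For the last claim, fix $t$ and pass to a smooth frame near $x_a$ in which
$B(t)=0$. Then $zL(t)$ is holomorphic. Choose a smooth local solution of
$\bp M^0=\p_rB$. By (\ref{Lax2}), $X=M_r-M^0$ is holomorphic in a punctured disc
and $\ka\p X+[L,X]=O(1/|z|)$. Gronwall's inequality along rays bounds $X$ by a
power of $1/|z|$, so $X$ is meromorphic. A leading term $X_qz^{-q}$ with $q\ge1$
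would satisfy $[p_a,X_q]=q\ka X_q$, which non-resonance excludes. Thus $M_r$ is
smooth, and the residue of the first equation in (\ref{Lax2}) gives $\p_rp_a$.
$\Box$

\medskip
The gauge transformations in (b), left implicit in \cite[Proposition 3.3]{LO},
are necessary, since they preserve the monodromy but not the equations of motion.
For resonant orbits poles of $M_r$ can really occur \cite{Bo}.

\sub{3. The reduced phase space.}
Statements (i)--(iv) are now proved, apart from the critical level. We next show
that fixing $\bL$ turns (\ref{Lax2}) into a finite-dimensional Hamiltonian system.
Here $\ka$ may be zero. We use the implicit function theorem, with Kuranishi's
device of solving an equation modulo the cokernel, and two standard facts
($0<\alpha<1$):\\
$\bullet$ on a holomorphic bundle $E$ over $\Si$, the operator
$\bp:C^{1,\alpha}\to C^{0,\alpha}$ is Fredholm, and its image is the annihilator
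of $H^0(E^*\otimes K)$ (Serre duality);\\
$\bullet$ for $q\geq1$, a $C^{1,\alpha}$ solution of a first order linear elliptic
system with coefficients and right side in $C^{q,\alpha}$ lies in
$C^{q+1,\alpha}$ (Schauder regularity).

Take any holomorphic $\mathrm{SL}_N$-bundle, given by a form $\bL^0$, and let
$\bp_0=\bp+[\bL^0,\cdot\,]$ act on $\mathrm{sl}_N$-valued functions. Let
$e_1,\dots,e_d$ be $(0,1)$-forms giving a basis of $\mathrm{coker}\,\bp_0$. Let
$\phi_1,\dots,\phi_h$ be $(1,1)$-forms giving a basis of $(\ker\bp_0)^*$. All these
forms can be chosen to vanish near the marked points, because $\bp$-equations are
locally solvable and holomorphic sections are determined by any open set. Put
\[
\bL=\bL^0+\sum u_ie_i,\qquad
\mathcal R=\{(u,v,p)\}=\C^d\times\C^d\times\prod_a\mathcal O_a,\qquad
\om^0=\sum\de v_i\wedge\de u_i+\sum_a\om_a .
\]

\begin{lem}\label{ift}
Near any point with $u=0$, $t=0$, the equations
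\begin{equation}\label{Kur}
F(L,\bL-U)=\sum_ap_a\de(x_a)+\sum_ic_i\phi_i,\qquad\int_\Si\tr{L,e_i}=v_i
\end{equation}
have a locally unique solution $(L,c)$, holomorphic in $(u,v,p,t,\ka)$.
Their linearization in $(L,c)$ is invertible.
\end{lem}

\pf Write $L=\sum_a\chi_ap_a\,dz/z+\eta$, where $\chi_a$ is a cut-off function
equal to $1$ near $x_a$. Since $\bL$ and $U$ vanish near the marked points,
(\ref{Kur}) is a polynomial equation for $(\eta,c)\in C^{1,\alpha}\times\C^h$, with
values in $C^{0,\alpha}\times\C^d$. At $u=0$, $t=0$ it is affine, with linear part
$(\bp_0\eta-\sum c_i\phi_i,\ \int\tr{\eta,e_i})$. This is an isomorphism by Serre
duality, so the implicit function theorem applies. For small $t$ the equation is
elliptic. Hence $\eta$ is smooth, the linearization is invertible in every
$C^{q,\alpha}$, and the dependence on parameters is holomorphic in each of these
spaces. $\Box$

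\medskip
The $H_r(L)$ are now functions of $(u,v,p,t)$, and (\ref{con}) is the condition
$c=0$. For a stable bundle $h=0$ and the condition is empty. For the trivial
bundle on $\mathbb P^1$ it is $\sum p_a=0$, as one sees by integrating (\ref{Kur}).

\begin{prop}\label{red}
Let $u,t$ be small, $c=0$ and $\nu\in\C^h$. There is exactly one vector
$X=\p_r+Z$, with $Z$ tangent to $\mathcal R$, such that
\begin{equation}\label{X}
X(L,B,p)=\de_M(L,B,p)\quad\text{for a smooth $M$ with}\quad
\int_\Si\tr{M,\phi_i}=\nu_i .
\end{equation}
It is tangent to $\{c=0\}$, and $Z$ is the Hamiltonian vector of
$H_r-\sum\nu_ic_i$ with respect to $\om^0$. On $\{c=0\}$ the Whitham equations hold:
\begin{equation}\label{Wh}
\p_rH_{r'}-\p_{r'}H_r+\{H_r,H_{r'}\}=0 .
\end{equation}
\end{prop}

Our conventions are $\iota_{Z_H}\om^0=-\de H$ on $\mathcal R$ and
$\{H,\cdot\}=Z_H$. In (\ref{Wh}), $\p_r$ is taken at fixed $(u,v,p)$.

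\medskip
\pf By (\ref{PC}), $\Omega(L,B,p)=\om^0-\sum\de H_r\wedge\de t_r$. If (\ref{X})
holds, then (\ref{mom}) and (\ref{Kur}) give
\[
\iota_X\Big(\om^0-\sum_{r'}\de H_{r'}\wedge\de t_{r'}\Big)=\sum_i\nu_i\,\de c_i .
\]
The components along $\mathcal R$ identify $Z$ with the stated Hamiltonian vector,
which proves uniqueness. For $\nu=0$ the coefficient of $\de t_{r'}$ gives (\ref{Wh}).

It remains to find $X$. Let $U'$ be the derivative of $U$ in $L$, so that
$U'[L,M]=[U,M]$. Solve the linear equations
\begin{equation}\label{M}
\bp M+[\bL,M]+\ka U'\p M=\sum\dot u_ie_i-U_r,\qquad\int_\Si\tr{M,\phi_i}=\nu_i
\end{equation}
for $(M,\dot u)$. At $u=0$, $t=0$ they are uniquely solvable by the choice of
$e_i$ and $\phi_i$. So they are uniquely solvable nearby, and the solution is
holomorphic in the parameters. The function $M$ is smooth, and holomorphic near
the marked points. Define $X$ by these $\dot u_i$, by
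$\dot v_i=\int\tr{\de_ML,e_i}$ and by $\dot p=\de_Mp$.

Vary $(u,v,p,t)$ along $X$, vary $L$ by $\de_ML$, and keep $c=0$. By (\ref{M}),
the form $B=\bL-U$ then varies by
\[
\sum\dot u_ie_i-U_r-\ka U'\p M-[U,M]=\de_MB .
\]
As (\ref{con}) is gauge invariant, this variation satisfies the linearization of
(\ref{Kur}). By Lemma~\ref{ift} it is therefore the derivative of $(L,c)$ along
$X$. This proves (\ref{X}) and $X(c)=0$. $\Box$

\medskip
Thus on $\{c=0\}$ the Hamilton equations are equivalent to the Lax equations
(\ref{Lax2}) with smooth $M_r$. The Lagrange multipliers $\nu$ account for the
residual gauge freedom. By Proposition~\ref{iso}, for $\ka\ne0$ these flows
preserve the monodromy. For non-resonant orbits they give all isomonodromic
families in $\{c=0\}$.

\sub{4. Scaling limit.}
Our normalization of $\rho_j$ already includes the rescaling of times, and
Lemma~\ref{ift} and Proposition~\ref{red} hold through $\ka=0$. At that value
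(\ref{con}) becomes
\[
\bp L+[\bL,L]=\sum_ap_a\de(x_a).
\]
So $L$ is a Higgs field, and $L$ and the $H_r$ do not depend explicitly on $t$.
Equation (\ref{Wh}) becomes $\{H_r,H_{r'}\}=0$, and (\ref{Lax}) becomes
$\p_rL=[L,M_r]$. These are the Hitchin flows of the integrals of orders
$2,\dots,k$. This completes the proof of (iv).

\section{Conclusion}

The order $k$ affects the argument only through the size of the companion matrix.
The symplectic form sees only the traces of the $m_j$ and the sum of the diagonal
blocks. This is why the remaining entries never have to be computed.

Statements (i)--(iii) and the equivalence in (iv) hold for all values of the
times. The finite-dimensional phase space has been constructed only for small
times, where the operators in Lemma~\ref{ift} and in (\ref{M}) are invertible. We
have no closed formula for $L$ when a higher time is nonzero. The complete
integrability of the limiting system for $k\ge N$, also mentioned in \cite{LO},
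belongs to the theory of Hitchin systems \cite{H,N} and is neither used nor
reproved here.

\end{document}
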